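\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\one}{1\hskip-3.5pt1}
\newcommand{\csm}{{c_{\text{SM}}}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Der}{Der}
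\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}

\title{Chern classes detect transversality and freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for two identities involving
Chern-Schwartz-MacPherson classes in a nonsingular complex projective variety.
The product formula proposed by Aluffi and Faber holds for two divisors, or two
local complete intersections, if and only if their intersection is
non-characteristic. We deduce this from a converse to Sch\"urmann's
Verdier-Riemann-Roch theorem. For a reduced divisor whose sheaf of logarithmic
$1$-forms has projective dimension at most one, the Chern class of this sheaf is
dual to the Chern-Schwartz-MacPherson class of the complement if and only if the
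divisor is free, holonomic, and strongly Euler homogeneous. In both cases the
leading term of the discrepancy is, up to a known sign, an effective cycle on the
locus where the geometric condition fails. Examples show that neither criterion
survives without its hypothesis.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}
Two subvarieties $Z_1$, $Z_2$ of a nonsingular variety $V$ are {\em splayed\/} if
near each of their common points $V$ is analytically a product of two factors,
with $Z_i$ pulled back from the $i$-th factor. Aluffi and Faber (\cite{AF13})
proposed that the Chern-Schwartz-MacPherson ($\csm$) classes of splayed
subvarieties behave like the Chern classes of transversal submanifolds:
\begin{equation}\label{eq:product}
\csm(Z_1)\cdot\csm(Z_2)=c(TV)\cap\csm(Z_1\cap Z_2)\quad.
\end{equation}
They were led to this formula by a second one,
\begin{equation}\label{eq:log}
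\csm(V\smallsetminus D)=c(\Der_V(-\log D))\cap[V]\quad,
\end{equation}
which holds for some reduced divisors $D$ and fails for others. The problem of
deciding when it holds goes back to Aluffi (\cite{Alu12}), and is Question~1.1
in~\cite{Lia18}.

Sufficient conditions are known for both identities. Formula~\eqref{eq:product}
was proved for splayed divisors in~\cite{AF15}, and Sch\"urmann (\cite{Sch17})
proved it whenever $Z_1$ and $Z_2$ are {\em non-characteristic,\/} that is, when
their characteristic cycles have no nonzero covector in common. This condition is
implied by splayedness, and also by transversality of Whitney stratifications.
Liao (\cite{Lia18}) proved \eqref{eq:log} for free divisors of linear Jacobian
type; by \cite{Nar15}, these are the free divisors that are holonomic and strongly
Euler homogeneous. Liao and Zhang (\cite{LZ25}) extended this to a formula for
constructible functions, and showed that for strongly Euler homogeneous free
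divisors the $0$-dimensional terms of \eqref{eq:log} have the same degree, with or
without holonomicity. Results in the opposite direction have been much more
limited. They cover curves on surfaces (\cite{AF13}, Proposition~3.7,
and~\cite{Lia12}), and the analogue of \eqref{eq:log} for logarithmic forms along
locally tame hyperplane arrangements with finitely many non-free points
(\cite{DS12}, Corollary~5.15).

In this paper we show that the known sufficient conditions are necessary, in all
dimensions and for singular loci of any size. Let $V$ be projective, and let
$Z_1$, $Z_2$ be arbitrary divisors or, more generally, local complete
intersections. We prove that
\[
\text{\eqref{eq:product} holds}\iff\text{$Z_1$ and $Z_2$ are non-characteristic}
\]
(Corollary~\ref{cor:product}). This is a case of a converse to the
Verdier-Riemann-Roch theorem: for a morphism of nonsingular varieties with
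projective source, the $\csm$ class of a local complete intersection pulls back
in the expected way only if the morphism is non-characteristic
(Theorem~\ref{thm:VRR}). For divisors with local equations $f_1$, $f_2$ the
condition is elementary: the angle between $df_1(x)$ and $df_2(y)$ must stay away
from zero as $x$ and $y$ tend to a common point of the divisors. It follows that
the numerical identity \eqref{eq:product} has topological consequences. If it
holds for two hypersurfaces of $\Pbb^n$, then the complement of their union is
diffeomorphic to the one obtained after moving them into general position
(Corollary~\ref{cor:isotopy}). For several classes of divisors, \eqref{eq:product}
is equivalent to splayedness itself (Corollary~\ref{cor:splayed}).

Our second result concerns \eqref{eq:log}, and is best stated for logarithmic
forms. Assume that $\Omega^1_V(\log D)$ has projective dimension at most~$1$ at
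every point. This is the case for free, tame, and normal divisors, and for all
reduced divisors in threefolds. We prove that
\[
c(\Omega^1_V(\log D))\cap[V]=\csm(V\smallsetminus D)^\vee
\]
if and only if $D$ is free, holonomic, and strongly Euler homogeneous
(Theorem~\ref{thm:free}); here ${}^\vee$ changes the sign of the terms of odd
codimension. Freeness is thus a consequence of the identity. In particular, the
free divisors satisfying \eqref{eq:log} are exactly those found by Liao
(Corollary~\ref{cor:free}).

A global identity can force a local condition only if the local contributions to
its failure cannot cancel. In both theorems we show that the discrepancy is
supported on the locus $W$ where the geometric condition fails, and that all
components of $W$ of maximal dimension occur in it with nonzero coefficients of
the same sign. For \eqref{eq:product} this rests on a nonvanishing theorem for
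vanishing cycles (Proposition~\ref{prop:local}), and for \eqref{eq:log} on the
positivity of certain excess intersections. Outside our hypotheses cancellation
does occur. Formula~\eqref{eq:product} may hold for a hyperplane tangent to a
surface that is not a local complete intersection (Example~\ref{ex:tangent}), and
there is a non-free divisor in $\Pbb^4$ satisfying \eqref{eq:log}
(Example~\ref{ex:cancel}).

Transversality is treated in \S\ref{sec:trans}, and freeness in \S\ref{sec:free}.


\section{Transversality}\label{sec:trans}

\subsection{}\label{ss:positive}
Varieties are complex and quasi-projective, and nonsingular varieties are
connected. We denote by $\csm(\varphi)$ MacPherson's class of a constructible
function $\varphi$, taken in the Chow group of the ambient variety (\cite{Ful84},
Example~19.1.7), and write $\csm(Z)$ for $\csm(\one_Z)$.

\begin{defin}
Let $W$ be a closed subset of a variety $V$. A class $\alpha\in A_*V$ is
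{\em positive along $W$\/} if it is represented by a cycle supported on $W$, not
necessarily of pure dimension, in which every component of $W$ of maximal
dimension has positive coefficient. For $W=\emptyset$ this means that $\alpha=0$.
\end{defin}

The property is preserved on multiplying $\alpha$ by a total Chern class or its
inverse. If $\alpha$, $\alpha'$ are positive along $W$, $W'$, then
$\alpha+\alpha'$ is positive along $W\cup W'$. If $V$ is projective, $H$ is ample,
and $W\neq\emptyset$, then
\begin{equation}\label{eq:degree}
\int H^{\dim W}\cdot\alpha>0\quad.
\end{equation}
All our converse statements come from \eqref{eq:degree}. For this reason, each of
the identities considered below will hold in the Chow group as soon as its two
sides have the same degrees with respect to one ample class.

The simplest instance concerns splayedness. Recall Faber's criterion
(\cite{Fab13}; see also \cite{AF13}, \S2.3): two reduced divisors without common
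components are splayed at $p$ if and only if
$\Der_{V,p}(-\log D_1)+\Der_{V,p}(-\log D_2)=\Der_{V,p}$. Remark~2.21
in~\cite{AF13} doubts that Chern classes can recognize this condition. They can:

\begin{prop}\label{prop:splayed}
Let $D_1$, $D_2$ be reduced divisors without common components in a nonsingular
projective variety $V$, and let $D=D_1\cup D_2$. Then $D_1$ and $D_2$ are splayed
if and only if
\[
c(\Der_V(-\log D_1))\cdot c(\Der_V(-\log D_2))=c(\Der_V)\cdot c(\Der_V(-\log D))\quad.
\]
\end{prop}

\begin{proof}
The sum map $\Der_V(-\log D_1)\oplus\Der_V(-\log D_2)\to\Der_V$ has kernel
$\Der_V(-\log D)$. If $\cS$ is its cokernel, the stated identity says that
$c(\cS)=1$, while splayedness says that $\cS=0$. Suppose that $\cS\neq0$, and let
$m\geq1$ be the codimension of its support. Then $\ch_j(\cS)=0$ for $j<m$, and
$\ch_m(\cS)$ is a nonzero effective cycle. Hence
$c_m(\cS)=(-1)^{m-1}(m-1)!\,\ch_m(\cS)$ has nonzero degree.
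\end{proof}

For $\csm$ classes the role of $\cS$ will be played by vanishing cycles.

\subsection{Non-characteristic maps}\label{ss:micro}
Let $\cF$ be an $\Rbb$-constructible complex of $\Qbb$-vector spaces on a complex
manifold $X$, and let $\MS(\cF)\subseteq T^*X$ be its micro-support. We identify
the real and the holomorphic cotangent bundles so that $d\re g$ corresponds to
$dg$ for holomorphic $g$. A holomorphic map $\beta\colon X'\to X$ is
{\em characteristic\/} for $\cF$ at $x$ if $\beta^*\xi=0$ for some nonzero
$\xi\in\MS(\cF)$ lying over $\beta(x)$. These points $x$ form a closed set. We use
the same terminology for submanifolds. For a holomorphic function $g$, let
\[
\phi_g\cF=R\Gamma_{\{\re g\geq0\}}(\cF)|_{\{g=0\}}\quad.
\]
We will use the following standard facts (\cite{KS90}, \S\S5.1, 5.4, 8.6, 9.4,
10.3, and~\cite{Sch03}).
\begin{enumerate}
\item[(M1)] If $dg_x\notin\MS(\cF)$, then $(\phi_g\cF)_x=0$. The functor $\phi$
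commutes with proper direct images.
\item[(M2)] On $\Cbb$-constructible complexes, $\phi_g$ is the vanishing cycle
functor, normalized so as to preserve perversity. If $Z$ is an analytic subset
and $M$ is the Milnor fiber of $g|_Z$ at $x\in Z$, then
$H^j(\phi_g\Qbb_Z)_x=\widetilde H^{j-1}(M;\Qbb)$.
\item[(M3)] If $\cF$ is perverse, then its characteristic cycle is effective, with
support $\MS(\cF)$. If further $g(x)=0$ and $x$ is an isolated point of
$\{x' : dg_{x'}\in\MS(\cF)\}$, then $(\phi_g\cF)_x\neq0$. Indeed, by the index
formula (\cite{Gin86}, \cite{Sch03}) its dimension is the local intersection
number of this cycle with the graph of $dg$.
\item[(M4)] If $\beta$ is non-characteristic, then
$\MS(\beta^{-1}\cF)\subseteq\beta^*\MS(\cF)$. If further $\cF$ is perverse and
$\beta$ is an embedding of codimension $c$, then $\beta^{-1}\cF[-c]$ is perverse
and its characteristic cycle is the pull-back of that of $\cF$. By effectivity,
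the inclusion is then an equality.
\end{enumerate}

A closed algebraic or analytic subset $Z\subseteq X$ of pure dimension $d$ is a
{\em cohomological complete intersection\/} if $\Qbb_Z[d]$ is perverse. In this
case $\Lambda_Z:=\MS(\Qbb_Z)$ is the support of the characteristic cycle of
$\one_Z$, and `characteristic for $Z$' will mean `characteristic for $\Qbb_Z$'.
Restriction to the zero set of a function has perverse amplitude $[-1,0]$. Hence:
\begin{enumerate}
\item[(M5)] If $Z$ is a cohomological complete intersection of dimension $d$, and
$Z'\subseteq Z$ is cut out by $r$ equations and has dimension at most $d-r$, then
$Z'$ is a cohomological complete intersection of dimension $d-r$.
\end{enumerate}
Thus divisors and local complete intersections belong to this class. So do
rational homology manifolds, for example varieties with quotient singularities.
The class is closed under products, and
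$\Lambda_{Z_1\times Z_2}=\Lambda_{Z_1}\times\Lambda_{Z_2}$.

\subsection{}
The key local statement is that moving a submanifold away from an isolated
characteristic point always creates cohomology. In codimension $1$ this is~(M3).
In higher codimension one has to exclude that the topology changes only along a
small subset of the space of translations, where a general translation would not
see it. For hypersurfaces, statements of this kind are familiar from the principle
of specialization of integral dependence (\cite{Tei73}, \cite{GG99}).

\begin{prop}\label{prop:local}
Let $X$ be a neighborhood of $0$ in $\Cbb^m\times\Cbb^c$, let
$t\colon X\to\Cbb^c$ be the projection, and let $Y=t^{-1}(0)$. Let $Z\subseteq X$
be a cohomological complete intersection of dimension $d$, with
$\dim(Z\cap Y)\leq k:=d-c$. Assume that $Y$ is characteristic for $Z$ at $0$ and
nowhere else. For $0\neq v\in\Cbb^c$, let $M_v$ be the Milnor fiber at $0$ of the
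function $\epsilon$ on $Z\cap t^{-1}(\Cbb v)$ defined by $t=\epsilon v$. Then for
general $v$,
\[
\widetilde H^j(M_v;\Qbb)\neq0\iff j=k\quad.
\]
In particular, $(-1)^k(\chi(M_v)-1)>0$.
\end{prop}

\begin{proof}
Choose a closed ball $B=\{\rho\leq\rho_0\}$ around $0$, where $\rho$ is the
squared norm, so small that $Z\cap Y\cap B$ is contractible, $\partial B$ is
transversal to a Whitney stratification of $Z\cap Y$, and the fibers of $t|_Z$
have dimension at most $k$ near $B$. Let $\cF=\Qbb_{Z\cap B}$.

We first check that the boundary plays no role. Let $x\in Y\cap\partial B$, and
suppose that $\xi+\lambda\,d\rho$ vanishes on $T_xY$, with $\xi\in\Lambda_Z$ and
$\lambda\in\Rbb$. By (M4), $\xi|_Y\in\MS(\Qbb_{Z\cap Y})$. The transversality of
$\partial B$ then gives $\lambda=0$, and $\xi=0$ since $x\neq0$. In particular
$\Lambda_Z$ contains no nonzero multiple of $d\rho_x$, so that
$\MS(\cF)\subseteq\Lambda_Z+\Rbb\,d\rho$ at $x$ (\cite{KS90},
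Proposition~5.4.14). Therefore $Y$ is non-characteristic for $\cF$ at~$x$. By
compactness there is an open ball $T\subseteq\Cbb^c$ around $0$ such that the
fibers of $t$ over $T$ are non-characteristic for $\cF$ along $\partial B$.

Let $\Sigma$ be the set of points of $B\cap t^{-1}(T)$ at which the fiber of $t$
is characteristic for $\cF$. It is proper over $T$, and it is an analytic set
contained in the interior of $B$. Hence $\Sigma\to T$ is finite. Let $\cK$ be the
cone of $\Qbb_T\to(Rt_*\cF)|_T$. Away from the zero section, $\MS(\cK)$ is
contained in
\[
\Lambda_T=\{(t(x),\tau) : x\in\Sigma,\ \tau\neq0,\ (t^*\tau)_x\in\Lambda_Z\}\quad,
\]
a $\Cbb^*$-conic isotropic analytic set (\cite{KS90}, Propositions~5.4.4
and~8.3.11). It follows that $\cK$ is $\Cbb$-constructible (\cite{KS90},
Theorem~8.5.5). It has the following properties.
\begin{enumerate}
\item[(i)] $\cK_0=0$, and $H^j(\cK_a)=0$ for $j>k$ and all $a\in T$.
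\item[(ii)] For every holomorphic function $g$ without critical points on an open
subset of $T$, we have $\phi_g\cK=Rt_*\phi_{g\circ t}\cF$, and $\phi_g\cK[d]$ is
perverse.
\end{enumerate}
For (i), note that $\cK_a$ computes the reduced cohomology of
$Z\cap B\cap t^{-1}(a)$. This compact set has a basis of neighborhoods in
$Z\cap t^{-1}(a)$ which are Stein of dimension at most $k$, and these have no
cohomology above degree $k$ (\cite{Ham83}). The equality in (ii) follows from
(M1), as $\phi_g\Qbb_T=0$. Also by (M1), $\phi_{g\circ t}\cF$ is supported on
$\Sigma$, where it agrees with $\phi_{g\circ t}\Qbb_Z$. So $\phi_g\cK[d]$ is the
direct image of a perverse sheaf under a finite map, and is perverse.

Next, $\cK\neq0$. Indeed, $\Lambda_T$ is nonempty because $0\in\Sigma$. Let
$(a,\tau)$ be a nonsingular point of it, and choose $g$ with $g(a)=0$,
$dg_a=\tau$, and general Hessian at~$a$. As $\Lambda_T$ is isotropic, near $a$ the
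graph of $dg$ meets it only at $(a,\tau)$. The points over a neighborhood of $a$
at which $d(g\circ t)\in\MS(\cF)$ then form a nonempty subset of the finite set
$\Sigma\cap t^{-1}(a)$. By (M3) and (ii), $(\phi_g\cK)_a\neq0$.

We claim that the support of $\cK$ is all of $T$. Otherwise, let $a$ be a general
point of one of its components $S$, of dimension $s<c$. Near $a$, the complex
$\cK$ is supported on the manifold $S$, with locally constant cohomology along
$S$. For a function $g$ vanishing on $S$, with $dg_a\neq0$, we have
$\phi_g\cK=\cK$. By (ii), $\cK[d]$ is perverse near $a$, and therefore
$H^{d-s}(\cK_a)\neq0$. Since $d-s>k$, this contradicts (i), and the claim follows.

Thus $\cK_a\neq0$ for all $a$ outside a proper analytic subset of $T$. For general
$v$ we then have $\cK_{\epsilon v}\neq0$ for all small $\epsilon\neq0$. Let
$X_v=t^{-1}(\Cbb v)$. At points of $Y$ other than $0$, the submanifold $Y$ is
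non-characteristic for $\cF$; hence so is $X_v$, and
$d\epsilon\notin\MS(\cF|_{X_v})$ by (M4). So $\phi_\epsilon(\cF|_{X_v})$ is
supported at $0$. Using proper base change, (M1), and $\cK_0=0$, we get
\[
(\phi_\epsilon\Qbb_{Z\cap X_v})_0=(\phi_\epsilon(\cK|_{\Cbb v\cap T}))_0
\cong\cK_{\epsilon v}[-1]\neq0\quad.
\]
Finally, $\Qbb_{Z\cap X_v}[k+1]$ is perverse near $0$ by (M5). Its vanishing cycles
form a perverse sheaf supported at one point, so they are concentrated in degree
$0$. The statement now follows from (M2).
\end{proof}

\subsection{A converse to Verdier-Riemann-Roch}
Let $g\colon Y\to X$ be a morphism of nonsingular varieties, and let
$Z\subseteq X$ be closed. Sch\"urmann's theorem (\cite{Sch17}) states that
\[
\delta(g,Z):=\frac{c(TY)}{g^*c(TX)}\cap g^*\csm(Z)-\csm(g^{-1}(Z))\in A_*Y
\]
vanishes if $g$ is non-characteristic for the characteristic cycle of $\one_Z$.

\begin{theorem}\label{thm:VRR}
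Let $Z\subseteq X$ be a cohomological complete intersection. Let $W\subseteq Y$ be
the set of points at which $g$ is characteristic for $Z$, and let
$k=\dim Z+\dim Y-\dim X$.
\begin{enumerate}
\item[(a)] If $g^{-1}(Z)$ is empty or has dimension $k$, then
$(-1)^{k-\dim W}\delta(g,Z)$ is positive along $W$.
\item[(b)] If $Y$ is projective, then $\delta(g,Z)=0$ if and only if
$W=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $g$ by its graph $Y\to Y\times X$ and $Z$ by $Y\times Z$ changes neither
$W$ nor $k$. It does not change $\delta(g,Z)$, since $\csm$ classes commute with
cross products (\cite{Kwi92}). So we may assume that $g$ is a closed embedding,
with normal bundle $\pi\colon N\to Y$.

If $Z\cap Y$ is nonempty and has dimension greater than $k$, then $W\neq\emptyset$
by (M4), and the top-dimensional term of $-\delta(g,Z)$ is a nonzero effective
cycle. This proves (b) in that case. In the remaining case, (b) follows from (a)
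and~\eqref{eq:degree}.

To prove (a), we start from the expression for $\delta(g,Z)$ given
in~\cite{Sch02}, which we recall. Let $\epsilon\colon\cX\to\Abb^1$ be the
deformation to the normal cone, with $\epsilon^{-1}(0)=N$, and let
$\beta\colon\cX\to X$ be the natural map. If $(y,t)$ are local coordinates with
$Y=\{t=0\}$, then $\cX$ has coordinates $(y,v,\epsilon)$, and
$\beta(y,v,\epsilon)=(y,\epsilon v)$. Let $\psi$ be the nearby cycle function of
$\one_{\beta^{-1}(Z)}$ along $\epsilon$. Verdier's specialization theorem
(\cite{Ver81}, \cite{Ken90}) and the definition of $g^*$ by specialization to $N$
(\cite{Ful84}, \S\S5.2, 6.2) give $\csm(\psi)=\pi^*g^*\csm(Z)$. On the other hand
$\csm(\pi^*\one_{Z\cap Y})=\pi^*(c(N)\cap\csm(Z\cap Y))$, as $\pi$ is smooth.
Therefore
\begin{equation}\label{eq:defect}
\pi^*(c(N)\cap\delta(g,Z))=\csm(\Phi)\quad,\qquad
\Phi:=\psi-\pi^*\one_{Z\cap Y}\quad.
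\end{equation}
At a point $\nu\in N$ over $Z\cap Y$ we have $\Phi(\nu)=\chi(M)-1$, where $M$ is
the Milnor fiber of $\epsilon|_{\beta^{-1}(Z)}$ at $\nu$. Elsewhere $\Phi=0$.

The function $\Phi$ vanishes at every $\nu$ with $y=\pi(\nu)\notin W$. Indeed,
$d\beta$ maps $T_\nu N$ onto $T_yY$. So $\beta$ is non-characteristic for $Z$ near
$\nu$, and a covector $\xi\in\Lambda_Z$ with $\beta^*\xi=d\epsilon$ would be
nonzero and vanish on $T_yY$. There is no such $\xi$, and $\Phi(\nu)=0$ by (M4),
(M1), and (M2).

Let $e=\dim W$. It follows that $\csm(\Phi)$ comes from a class on $\pi^{-1}(W)$.
For a component $W_0$ of $W$ of dimension $e$, the coefficient of
$[\pi^{-1}(W_0)]$ in this class is the value of $\Phi$ at a general point of
$\pi^{-1}(W_0)$. Since $\pi^*$ is an isomorphism on Chow groups, over $Y$ as well
as over $W$, it suffices by \eqref{eq:defect} to show that this value is nonzero,
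with sign $(-1)^{k-e}$.

Choose a Whitney stratification of $X$ compatible with $Z$, $Y$, and $W_0$, and
let $w$ be a general point of $W_0$. Take coordinates $(u,y,t)$ centered at $w$
such that $Y=\{t=0\}$ and $W=W_0=\{y=t=0\}$ near $w$. The slice $X'=\{u=0\}$ is
transversal to all strata near $w$. Let $Y'=Y\cap X'$ and $Z'=Z\cap X'$. Then
$\dim(Z'\cap Y')\leq k-e$. By (M4), $Z'$ is a cohomological complete intersection
of dimension $\dim Z-e$, and $\Lambda_{Z'}$ consists of the restrictions of the
covectors of $\Lambda_Z$.

We check that $Y'$ is characteristic for $Z'$ exactly at $w$. At $w$ there is a
nonzero $\xi\in\Lambda_Z$ with $\xi|_Y=0$, and $\xi|_{X'}\neq0$ because $X'$ and
$Y$ are transversal. At any other point of $Y'$, let $\xi\in\Lambda_Z$ satisfy
$\xi|_{Y'}=0$. This point is not in $W$, so $\xi|_Y\in\MS(\Qbb_{Z\cap Y})$
by~(M4). As $Y'$ is transversal in $Y$ to the strata, $\xi|_Y=0$, and hence
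$\xi=0$. Thus Proposition~\ref{prop:local} applies to $X'$, $Y'$, $Z'$.

Finally, choose a Whitney stratification of $\cX$ compatible with $\beta^{-1}(Z)$,
$N$, and $\pi^{-1}(W_0)$. For general $w$ and general $v_0\in N_w$, the point
$\nu=(w,v_0)$ lies in the dense stratum of $\pi^{-1}(W_0)$, and $\{u=0,\ v=v_0\}$
is a normal slice to this stratum. Nearby cycles commute with restriction to
transversal slices (\cite{Sch03}, Lemma~4.3.4). Further, $\beta$ maps our slice
isomorphically onto $X'\cap t^{-1}(\Cbb v_0)$. So $\Phi(\nu)=\chi(M_{v_0})-1$,
with $M_{v_0}$ as in Proposition~\ref{prop:local} for $Z'$, and
$(-1)^{k-e}\Phi(\nu)>0$ as required.
\end{proof}

We say that $Z_1,Z_2\subseteq V$ are non-characteristic if
$\Lambda_{Z_1}\cap\Lambda_{Z_2}$ is contained in the zero section of $T^*V$.

\begin{corol}\label{cor:product}
Let $Z_1$, $Z_2$ be cohomological complete intersections in a nonsingular
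projective variety $V$; for example, divisors or local complete intersections.
Then \eqref{eq:product} holds if and only if $Z_1$ and $Z_2$ are
non-characteristic.
\end{corol}

\begin{proof}
Apply Theorem~\ref{thm:VRR} to the diagonal $g\colon V\to V\times V$ and to
$Z=Z_1\times Z_2$. The class $c(TV)\cap\delta(g,Z)$ is the difference of the two
sides of \eqref{eq:product}. The map $g$ is characteristic at $p$ if and only if
$\xi_1+\xi_2=0$ for some nonzero $\xi_i\in\Lambda_{Z_i}$ over $p$, and
$\Lambda_{Z_2}=-\Lambda_{Z_2}$.
\end{proof}

\begin{example}\label{ex:tangent}
Some hypothesis on the $Z_i$ is needed. In $\Pbb^5$, let $Q$ be a nonsingular
quadric surface, let $P$ be a plane meeting the span of $Q$ only at a point
$p\in Q$, and let $Z=P\cup Q$. A general hyperplane section of $Z$ is the disjoint
union of a line and a conic, with $\csm$ class $3[\Pbb^1]+4[\Pbb^0]$. Now take
$q\neq p$ on a line of $Q$ through $p$, and let $H$ be general among the
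hyperplanes tangent to $Q$ at $q$. Then $Z\cap H$ is a chain of three lines, and
has the same $\csm$ class. Since \eqref{eq:product} holds for $Z$ and a general
hyperplane, it holds for $Z$ and $H$, in spite of the tangency.
\qede\end{example}

\subsection{Divisors}
Let $D$ be a reduced divisor with local equation $f=0$ at $p\in D$. Then the
projectivization of the fiber of $\Lambda_D$ over $p$ is
\begin{equation}\label{eq:limits}
\{\text{limits of the directions $[df_x]$ as $x\to p$, $x\notin D$}\}
\end{equation}
(\cite{BMM94}, \cite{PP01}). So two divisors are non-characteristic exactly when
they satisfy the angle condition stated in the introduction. By
inclusion-exclusion, \eqref{eq:product} for $D_1$, $D_2$ is equivalent to the
identity for complements studied in~\cite{AF13}:
\[
\csm(V\smallsetminus D_1)\cdot\csm(V\smallsetminus D_2)
=c(TV)\cap\csm(V\smallsetminus(D_1\cup D_2))\quad.
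\]

Recall that $D$ is of {\em linear Jacobian type\/} at $p$ if the symmetric and
Rees algebras of the ideal $(f,\partial_1f,\dots,\partial_nf)$ agree at $p$.

\begin{corol}\label{cor:splayed}
Let $D_1$, $D_2$ be reduced divisors without common components in a nonsingular
projective variety. Assume that at every point of $D_1\cap D_2$, each $D_i$ has at
most an isolated singularity, or is of linear Jacobian type, or is analytically a
hyperplane arrangement. Then \eqref{eq:product} holds if and only if $D_1$ and
$D_2$ are splayed.
\end{corol}

\begin{proof}
Splayed divisors are non-characteristic, by \eqref{eq:limits}. For the converse,
we claim that if $(D,p)$ is of one of the three types, then every covector $\xi$
at $p$ which kills $\Der_{V,p}(-\log D)$ belongs to $\Lambda_D$.

This is clear at nonsingular points. At an isolated singularity the gradient map
is open, so all directions occur in \eqref{eq:limits}. In the linear type case,
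the closure of the graph of $x\mapsto(df_x:f(x))$ is defined by the linear
equations $\xi(\theta)=s\,\theta(f)/f$ on $(\xi:s)$, with $\theta$ logarithmic. It
therefore contains $(\xi:0)$ over $p$, and we use \eqref{eq:limits} again. For an
arrangement, $\xi$ is conormal to the smallest flat through $p$. The conormal
space of every flat occurs in the characteristic cycle, because its coefficient is
up to sign a value of the M\"obius function, and these values are nonzero.

By the claim and Corollary~\ref{cor:product}, if \eqref{eq:product} holds then the
values at $p\in D_1\cap D_2$ of the logarithmic vector fields of $D_1$ and $D_2$
span $T_pV$. Nakayama's lemma and Faber's criterion show that $D_1$ and $D_2$ are
splayed at $p$.
\end{proof}

\begin{example}\label{ex:fourplanes}
In general the two notions differ. Let $f=xy(x+y)(x+zy)$. Near $p=(0,0,2)$ we have
$\partial_zf=o(|df|)$, so $\{f=0\}$ and $\{z=2\}$ are non-characteristic at $p$.
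They are not splayed, since the cross-ratio of the four lines varies with $z$.
\qede\end{example}

The next consequence is in the spirit of Randell's isotopy theorem for
arrangements (\cite{Ran89}). Once the angle condition is known, the proof is the
usual integration of a bounded vector field.

\begin{corol}\label{cor:isotopy}
Let a connected algebraic group $G$ act on a nonsingular projective variety $V$,
and let $D_1$, $D_2$ be reduced divisors satisfying \eqref{eq:product}. Then
$V\smallsetminus(D_1\cup D_2)$ is diffeomorphic to
$V\smallsetminus(D_1\cup\gamma D_2)$ for general $\gamma\in G$.
\end{corol}

\begin{proof}
The set of $\gamma$ for which $D_1$ and $\gamma D_2$ are non-characteristic is
Zariski open, hence connected, and it contains $1$ by Corollary~\ref{cor:product}.
Let $\gamma_\tau$, $0\leq\tau\leq1$, be a smooth path in it. Let
$\mathcal U\subseteq V\times[0,1]$ be the union of the complements of
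$D_1\cup\gamma_\tau D_2$.

Near a point of $V\times[0,1]$, let $F_1=f_1(x)$ and $F_2=f_2(\gamma_\tau^{-1}x)$
be local equations, and retain those which vanish at the point. On $\mathcal U$
their differentials $d_xF_i$ are nonzero, and $|\partial_\tau F_i|\leq C|d_xF_i|$.
If both are retained, the angle between the two differentials is bounded below,
by \eqref{eq:limits}. So the solution $\theta$ of smallest norm of the equations
$\partial_\tau F_i+d_xF_i(\theta)=0$ is smooth and bounded.

Gluing with a finite partition of unity on $V\times[0,1]$ gives a bounded vector
field $\zeta=\partial_\tau+\theta$ on $\mathcal U$ such that $\zeta(F_i)/F_i$ is
locally bounded on $V\times[0,1]$, for any choice of local equations. An integral
curve of $\zeta$ has a limit in $V\times[0,1]$ at any finite time, and
$\log|F_i|$ stays bounded along it. So the limit lies in $\mathcal U$, and the
flow of $\zeta$ gives the diffeomorphism.
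\end{proof}


\section{Freeness and the Chern class of logarithmic forms}\label{sec:free}

\subsection{The blow-up of the singularity subscheme}
Let $D$ be a reduced divisor in a nonsingular variety $V$ of dimension $n$, and
let $U=V\smallsetminus D$. The divisor $D$ is {\em free\/} if the mutually dual
sheaves $\Der_V(-\log D)$ and $\Omega^1_V(\log D)$ are locally free, and
{\em holonomic\/} if the stratification by leaves of $\Der_V(-\log D)$ is locally
finite (\cite{Sai80}). It is {\em strongly Euler homogeneous\/} if at each
$p\in D$ a local equation satisfies $f=\theta(f)$ for some vector field $\theta$
vanishing at $p$. A free divisor is of linear Jacobian type if and only if it is
holonomic and strongly Euler homogeneous (\cite{Nar15}, Propositions~1.9, 1.11,
1.14 and Theorem~4.7; for free divisors, holonomicity is the condition called
`Koszul' there).

Let $\cP$ be the bundle of first order principal parts of $\cO(D)$, twisted by
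$\cO(-D)$. It is an extension of $\cO_V$ by $\Omega^1_V$, and a local equation $f$
for $D$ identifies it with $\Omega^1_V\oplus\cO_V$. There are natural morphisms
\[
j\colon\cO(-D)\to\cP\ ,\quad f\mapsto(df,f)\ ;\qquad
\omega\colon\cP\to\Omega^1_V(\log D)\ ,\quad(\xi,s)\mapsto\xi-s\,\frac{df}f\quad,
\]
which form a short exact sequence over $U$.

Projective bundles will parametrize lines, and $h$ will denote $c_1(\cO(1))$. Let
$B\subseteq\Pbb(\cP)$ be the closure of the section defined by $j$ over $U$. Then
$p\colon B\to V$ is the blow-up of the singularity subscheme of $D$, and
$h|_B=p^*D-\mathcal E$, where $\mathcal E$ is the exceptional divisor. Aluffi's
formula (\cite{Alu99}; see also \cite{PP01}) states that
$\csm(D)=c(TV)\cap p_*\bigl(\frac h{1+h}\cap[B]\bigr)$. Equivalently,
\begin{equation}\label{eq:aluffi}
\csm(U)^\vee=c(\cP)\cap p_*\left(\frac1{1-h}\cap[B]\right)\quad.
\end{equation}

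If $D$ is free, let $Z_0\subseteq\Pbb(\cP)$ be the zero scheme of the composition
$\cO(-1)\to p^*\cP\to p^*\Omega^1_V(\log D)$. It contains $B$, and equals $B$
over $U$. The following observation underlies \cite{Lia18} and~\cite{LZ25}.

\begin{lemma}\label{lem:linear}
Let $D$ be free. If $D$ is of linear Jacobian type, then $Z_0=B$ as schemes. If
$Z_0=B$ as sets, then $D$ is of linear Jacobian type.
\end{lemma}

\begin{proof}
For a local basis $\theta_1,\dots,\theta_n$ of $\Der_V(-\log D)$, the equations of
$Z_0$ are $\xi(\theta_i)=s\,\theta_i(f)/f$. They generate the linear relations
among $\partial_1f,\dots,\partial_nf,f$. So the subscheme they define in the total
space of $\cP$ is the spectrum of the symmetric algebra of the Jacobian ideal.
This gives the first assertion. If $Z_0=B$ as sets, this subscheme is irreducible
of dimension $n+1$, and hence a complete intersection. It is reduced over $U$, so
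it is reduced. The symmetric algebra is then a domain, and equals the Rees algebra.
\end{proof}

\subsection{Shadows}
Let $E$ and $F$ be vector bundles on $V$, of ranks $r+1$ and $r$. Let
$p\colon\Pbb(E)\to V$ be the projection, let $G=p^*F\otimes\cO(1)$, and let $0^*$
denote intersection with the zero section of $G$. The {\em shadow\/}
(\cite{Alu04}) of a class $\alpha\in A_n\Pbb(E)$ is
\[
\sh(\alpha)=c(E)\cap p_*\left(\frac1{1-h}\cap\alpha\right)\in A_*V\quad.
\]
The second part of the next lemma is a fiberwise form of the positivity of cone
classes (\cite{FL82}).

\begin{lemma}\label{lem:shadow}
With this notation:
\begin{enumerate}
\item[(a)] $\sh(c_r(G)\cap[\Pbb(E)])=c(F)\cap[V]$.
\item[(b)] Let $C$ be a subvariety of dimension $n+r$ of the total space of $G$,
and let $W$ be the closure of its image in $V$. Then $\sh(0^*[C])$ is positive
along~$W$.
\item[(c)] The shadow of an effective $n$-cycle is positive along the image of its
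support.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c_r(G)=\sum_ip^*c_i(F)\,h^{r-i}$. For each $i\geq0$, the class
$p_*\bigl(\frac{h^{r-i}}{1-h}\cap[\Pbb(E)]\bigr)$ is the total Segre class
$c(E)^{-1}\cap[V]$.

(b) The class $0^*[C]$ is defined in $A_n(p^{-1}(W))$, so its shadow is defined in
$A_*W$. Let $m=n-\dim W$. The coefficient of $[W]$ is the degree of
$h^m\cap0^*[C]$ on the generic fiber $\Pbb^r$ of $p^{-1}(W)\to W$. On this fiber
$G=\cO(1)^{\oplus r}$. Its total space is the complement of a linear subspace
$\Pbb^{r-1}$ in $\Pbb^{2r}$, and the bundle map is the projection from that
subspace. The generic fiber of $C$ is a subvariety of dimension $r+m$. If $a>0$ is
the degree of its closure in $\Pbb^{2r}$, then it is rationally equivalent to $a$
times the inverse image of a linear subspace $\Pbb^m\subseteq\Pbb^r$. So the
coefficient of $[W]$ equals $a$.

(c) For a subvariety $S$ of dimension $n$, apply (b) to $C=G|_S$.
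\end{proof}

\subsection{The criterion}
We can now compare the two classes. Let $W(D)$ be the closed set of points at
which $D$ is not free or is not of linear Jacobian type.

\begin{theorem}\label{thm:free}
Let $D$ be a reduced divisor in a nonsingular variety $V$, and assume that the
stalks of $\Omega^1_V(\log D)$ have projective dimension at most $1$. Then
\[
c(\Omega^1_V(\log D))\cap[V]-\csm(U)^\vee
\]
is positive along $W(D)$. If $V$ is projective, this class vanishes if and only if
$D$ is free, holonomic, and strongly Euler homogeneous.
\end{theorem}

\begin{proof}
The second statement follows from the first and \eqref{eq:degree}. Write
$\Omega=\Omega^1_V(\log D)$. By adding a suitable vector bundle to $\cP$, we obtain
a vector bundle $F$, of rank $r$ say, with a surjection $F\to\Omega$ and a lift
$\iota\colon\cP\to F$ of $\omega$. By hypothesis the kernel $K$ of $F\to\Omega$ is
locally free. The bundle $E=\cP\oplus K$ has rank $r+1$. The morphism
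\[
E\to F\quad,\qquad(a,b)\mapsto\iota(a)-b
\]
gives a section of $G=p^*F\otimes\cO(1)$ on $\Pbb(E)$; let $Z$ be its zero scheme.
Let $q\colon\Pbb(E)\smallsetminus\Pbb(K)\to\Pbb(\cP)$ be the projection. We note
two facts.
\begin{enumerate}
\item[(i)] The image of $Z\cap\Pbb(K)$ in $V$ is the non-free locus of $D$.
Indeed, $\Omega$ is free at $x$ if and only if the map of fibers $K(x)\to F(x)$ is
injective.
\item[(ii)] Over the free locus, $q$ maps $Z$ isomorphically onto $Z_0$. Indeed,
there $F\cong K\oplus\Omega$ locally, so the equations of $Z$ determine $b$ in
terms of $a$ and impose $\omega(a)=0$.
\end{enumerate}

In particular $Z$ is a section of $p$ over $U$. Let $B'$ be the closure of this
section. The normal cone of $Z$ in $\Pbb(E)$ is a subscheme of $G$ of pure
dimension $n+r$. One of its components is $G|_{B'}$, with multiplicity $1$. Let
$C_i$ be the others, with multiplicities $m_i>0$; they lie over $D$. By
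\cite{Ful84}, \S14.1,
\begin{equation}\label{eq:cone}
c_r(G)\cap[\Pbb(E)]=[B']+\sum_im_i\,0^*[C_i]\quad.
\end{equation}

Next we degenerate $B'$ to $B\subseteq\Pbb(\cP)\subseteq\Pbb(E)$. Let $\Cbb^*$ act
on $\Pbb(E)$ by $\lambda\cdot(a:b)=(a:\lambda b)$. Let $B_0$ be the fiber over $0$
of the closure in $\Pbb(E)\times\Abb^1$ of the family of the $\lambda\cdot B'$. It
has pure dimension $n$, and $[B_0]=[B']$ in $A_n\Pbb(E)$. Over the complement of
$p(B'\cap\Pbb(K))$, the action extends to a proper morphism
$B'\times\Abb^1\to\Pbb(E)\times\Abb^1$. It equals $q$ for $\lambda=0$, and it is a
closed embedding over $U$. Hence
\begin{equation}\label{eq:limit}
[B']=[B]+R\quad,
\end{equation}
where $R$ is an effective cycle lying over $p(B'\cap\Pbb(K))$. The points of
$B'\cap\Pbb(K)$ are fixed by the action, so they lie in $B_0$, and they do not lie
in $B$. Therefore the image of the support of $R$ is exactly $p(B'\cap\Pbb(K))$.

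By \eqref{eq:aluffi}, the shadow of $[B]\in A_n\Pbb(E)$ is $c(K)\cap\csm(U)^\vee$.
Also, $c(F)=c(K)\,c(\Omega)$. Taking shadows in \eqref{eq:cone} and
\eqref{eq:limit}, and using Lemma~\ref{lem:shadow}~(a), we find
\[
c(K)\cap\bigl(c(\Omega)\cap[V]-\csm(U)^\vee\bigr)=\sh(R)+\sum_im_i\sh(0^*[C_i])\quad.
\]
By Lemma~\ref{lem:shadow}~(b) and (c), the right-hand side is positive along the
union $W'$ of $p(B'\cap\Pbb(K))$ and the images of the cones $C_i$. It remains to
show that $W'=W(D)$.

Over the complement of $W(D)$, the scheme $Z$ does not meet $\Pbb(K)$ by (i), and
it is a variety of dimension $n$ by (ii) and Lemma~\ref{lem:linear}. So it is
regularly embedded, and its normal cone is the irreducible variety $G|_Z$. This
shows that $W'\subseteq W(D)$.

Over the complement of $W'$, the normal cone has the single component $G|_{B'}$,
so $Z=B'$ as sets. Further, $B'$ does not meet $\Pbb(K)$ there. By (i), $D$ is
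free on this open set. By (ii), $Z_0=q(B')=B$ as sets, so $D$ is of linear
Jacobian type there by Lemma~\ref{lem:linear}. This shows that $W(D)\subseteq W'$.
\end{proof}

\begin{corol}\label{cor:free}
Let $D$ be a free divisor in a nonsingular projective variety $V$. Then
\eqref{eq:log} holds if and only if $D$ is holonomic and strongly Euler
homogeneous. Otherwise, the class
\[
(-1)^{\codim W(D)}\bigl(c(\Der_V(-\log D))\cap[V]-\csm(U)\bigr)
\]
is positive along $W(D)$.
\end{corol}

\begin{proof}
For a free divisor, $c(\Der_V(-\log D))=c(\Omega^1_V(\log D))^\vee$.
\end{proof}

\begin{corol}
A reduced divisor $D$ in a nonsingular projective threefold is free, holonomic,
and strongly Euler homogeneous if and only if
$c(\Omega^1_V(\log D))\cap[V]=\csm(U)^\vee$.
\end{corol}

\begin{proof}
A reflexive module over a regular local ring of dimension at most $3$ has
projective dimension at most $1$.
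\end{proof}

\begin{remark}
For a curve on a surface, the degree of the class in Theorem~\ref{thm:free} is the
sum of the differences $\mu-\tau$ between Milnor and Tyurina numbers
(\cite{Lia12}). The theorem thus extends the inequality $\mu\geq\tau$, with its
case of equality, to non-isolated singularities. For a hyperplane arrangement,
$W(D)$ is just the non-free locus, since free arrangements are of linear Jacobian
type (\cite{CN02}). In that case the theorem gives the local freeness criterion of
\cite{DS12}, Corollary~5.15, with no restriction on the dimension of the non-free
locus.
\qede\end{remark}

\begin{remark}
In \cite{Lia18}, Liao asks how \eqref{eq:log} is related to the logarithmic
comparison theorem. For holonomic free divisors that theorem is equivalent to
strong Euler homogeneity (\cite{Nar15}, Theorem~4.7). So by
Corollary~\ref{cor:free}, a free divisor in a nonsingular projective variety
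satisfies \eqref{eq:log} if and only if it is holonomic and satisfies the
logarithmic comparison theorem.
\qede\end{remark}

\subsection{Cancellation}
We end by showing that the bound on the projective dimension cannot be removed
from Theorem~\ref{thm:free}, and that \eqref{eq:log} by itself does not imply
freeness. Splayedness gives a convenient way to assemble singularities whose
contributions have opposite signs.

For a reduced divisor $D\subseteq\Pbb^4$, consider the ratios
\[
\varrho(D)=\frac{c(\Der_{\Pbb^4}(-\log D))}{\csm(U)}\quad,\qquad
\varrho'(D)=\frac{c(\Omega^1_{\Pbb^4}(\log D))^\vee}{\csm(U)}
\]
in $\mathbb Z[H]/(H^5)$. Both are multiplicative on splayed unions. This follows
from \eqref{eq:product}, together with Corollary~2.20 and Theorem~2.12
of~\cite{AF13}; the latter gives
$\Omega^1(\log(D_1\cup D_2))\cong(\Omega^1(\log D_1)\oplus\Omega^1(\log D_2))/\Omega^1$
for splayed divisors. We will use that $c(\cO_x)=1-6H^4$ for a point $x\in\Pbb^4$.

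\begin{example}\label{ex:cancel}
Let $Q$ be a quadric of rank $4$, with vertex $x$, and let
$\kappa=(1+H)^5/(1+2H)$. For $D=Q$ we have $\csm(U)=\kappa-H^4$. The sequence
\[
0\to\Der(-\log Q)\to\Der_{\Pbb^4}\to\cO_Q(2)\to\cO_x\to0
\]
gives $c(\Der(-\log Q))=\kappa-6H^4$. As $Q$ is normal, $\Omega^1(\log Q)$ is the
cokernel of $j$ (\cite{Sai80}, Theorem~2.9), so $c(\Omega^1(\log Q))^\vee=\kappa$.
Thus
\[
\varrho(Q)=1-5H^4\quad,\qquad\varrho'(Q)=1+H^4\quad.
\]

Next, let $A$ be the union of the $15$ hyperplanes $\sum_{i\in I}x_i=0$, where
$\emptyset\neq I\subseteq\{1,2,3,4\}$. It is a cone with vertex $x=(1:0:0:0:0)$.
The corresponding arrangement in $\Cbb^4$ is the example of Edelman and Reiner
(\cite{ER93}). It is free away from the origin, its Poincar\'e polynomial is
$1+15t+80t^2+170t^3+104t^4$, and its module of logarithmic derivations modulo the
Euler field has four generators of degree~$5$, subject to one linear relation (see
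\cite{MS01}, \cite{DS12}). This gives exact sequences
\begin{gather*}
0\to\cO(-5)\to\cO(1)\oplus\cO(-4)^{\oplus4}\to\Der(-\log A)\to0\quad,\\
0\to\Omega^1(\log A)\to\cO(-1)\oplus\cO(4)^{\oplus4}\to\cO(5)\to\cO_x\to0\quad,
\end{gather*}
and hence
\begin{align*}
c(\Der(-\log A))&=1-10H+30H^2-10H^3-50H^4\quad,\\
c(\Omega^1(\log A))^\vee&=1-10H+30H^2-10H^3-56H^4\quad.
\end{align*}
If $b_i$ are the coefficients of the Poincar\'e polynomial, M\"obius inversion over
the flats gives
\[
\csm(U)=\sum_{i=0}^4b_i(-H)^i(1+H)^{5-i}=1-10H+30H^2-10H^3-51H^4\quad.
\]
Thus
\[
\varrho(A)=1+H^4\quad,\qquad\varrho'(A)=1-5H^4\quad.
\]

Both $A$ and $Q$ have finitely many logarithmic strata. By Kleiman's theorem and
Faber's criterion, general translates of two such divisors are splayed. Their
union is then locally a product, and again has finitely many logarithmic strata,
so the construction may be repeated. The union $D$ of $Q$ and five general
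translates of $A$ has $\varrho(D)=1$: it satisfies \eqref{eq:log}, and it is not
free. The union $D'$ of $A$ and five general translates of $Q$ has
$\varrho'(D')=1$: the class in Theorem~\ref{thm:free} vanishes, and $D'$ is not
free. Here $\Omega^1(\log D')$ has projective dimension $2$ at a single point, the
vertex of~$A$.
\qede\end{example}


\end{document}
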